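\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\M}{\mathcal{M}}

\title{Higher $K$-groups of $p$-algebras over curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

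\begin{abstract}
Let $F$ be a field of characteristic $p$ with $[F:F^p]=p$, for instance a global function field. Let $D/F$ be a central division algebra whose degree $q$ is a power of $p$. Then the inclusion of the maximal subfield $F^{1/q}$ into $D$ induces an equivalence of $K$-theory spectra. In particular there is a reduced norm isomorphism $K_j(D)\simeq K_j(F)$ for every $j\geq 1$, and $\SK_2(D)$ is trivial.
\end{abstract}

\section{Introduction}

The $K$-groups of a central division algebra $D$ over a field $F$ agree with those of $F$ once the degree of $D$ is inverted (\cite{GHR}). At the primes dividing the degree they are much harder to compute. The groups $K_1(D)$ and $K_1(F)$ are compared by the reduced norm, whose kernel $\SK_1(D)$ vanishes over local and global fields (\cite{NM}, \cite{W}). A reduced norm $K_2(D)\to K_2(F)$ was constructed by Merkurjev and Suslin for square-free index (\cite{MS}) and by Suslin in general (\cite{Su87}). Its kernel is denoted by $\SK_2(D)$. Merkurjev and Suslin showed that this kernel vanishes for algebras of square-free index over local and global fields, which leaves the following question.

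\begin{question}[cf. \cite{MS}, Section 17]\label{question}
Let $D$ be a central division algebra of arbitrary index over a global field $F$. Is $\SK_2(D)$ trivial? If $F$ has no real places, is there a reduced norm isomorphism $K_j(D)\simeq K_j(F)$ for every $j\geq 1$?
\end{question}

The group $K_2(D)$ over such fields was studied earlier by Rehmann and Stuhler (\cite{RS}). Kahn and Levine proved that $\SK_2(D)$ vanishes over any field when the index is square-free and prime to the characteristic (\cite{KL}). For $j\geq 3$ even the existence of the map is part of the question, since Merkurjev showed that over general fields there is no reduced norm on $K_3$ (\cite{Me}).

More is known over a local field of residue characteristic $p$. Suslin and Yufryakov obtained isomorphisms $K_j(D,\Z_\ell)\simeq K_j(F,\Z_\ell)$ for $j\geq 1$ and $\ell\neq p$ (\cite{SY}). The case $\ell=p$ was treated some thirty years later by Hesselholt, Larsen and Lindenstrauss, using topological cyclic homology (\cite{HLL}). We know of no comparable result over a global field of characteristic $p$ when $p^2$ divides the index, even for $K_2$.

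We answer both parts of Question \ref{question} affirmatively for all algebras of $p$-power index over global fields of characteristic $p$ (Theorem \ref{main}). The only property of $F$ that we use is $[F:F^p]=p$. So the result holds for the function field of any curve over a perfect field $k$, and for $k((t))$, where it gives an integral form of the equal characteristic case of \cite{HLL}. For algebras of arbitrary index it settles the $p$-primary part of the question. We do not treat number fields, or the $\ell$-primary part when $\ell\neq p$ and $\ell^2$ divides the index.

Let $D$ have degree $q=p^r$. The field $L=F^{1/q}$ is a maximal subfield of $D$, and we prove that $K(L)\to K(D)$ is an equivalence. The plan is to move every class into a position where $L$ is visible in the residue fields. We first represent the classes of positive degree by modules on the algebraic simplices $\Delta^n_F$ whose supports miss the vertices. Raising the barycentric coordinates to the $p$-th power gives an endomorphism of $\Delta^\bullet_F$, and it is homotopic to the identity. We may therefore pull back along it as often as we like. At any point of such a support, one of two things then happens. Either the residue field comes to contain $L$, and the comparison becomes a Morita equivalence, or the multiplicities become divisible by arbitrarily high powers of $p$, and only the easy comparison away from $p$ remains.

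The description of $K$-theory by supports on simplices is the first step of the homotopy coniveau tower (\cite{FS}, \cite{Le}), which Kahn and Levine developed for Azumaya algebras (\cite{KL}). The contractibility argument of Section \ref{vertices} is a form of Suslin's rational contractibility (\cite{Su03}). The use of Frobenius to produce $p$-divisibility in $K$-theory goes back to Hiller and Kratzer (\cite{Hi}, \cite{Kr}). The new ingredient is the combination of the homotopy in Section \ref{frobenius} with the dichotomy in Section \ref{points}. We prove what we need about the tower, so the equivalence $K(L)\simeq K(D)$ depends only on Quillen's foundational theorems.

The second section gathers lemmata on purely inseparable extensions and on modules of finite length. The third introduces the simplices and reduces the problem to two statements. The fourth proves the first of these, which concerns the vertices. The fifth constructs the Frobenius homotopy, and the sixth uses it to prove the second statement point by point. The last section defines the reduced norm and passes to orders and to algebras of arbitrary index.

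\section{Lemmata}

\subsection{Notations and terminology}

Unless stated otherwise, $F$ is a field of characteristic $p$ with $[F:F^p]=p$, and $\otimes$ is taken over $F$. We fix $q=p^r$ with $r\geq 1$ and put $L=F^{1/q}$. The letter $A$ denotes a central simple $F$-algebra of degree $q$, which need not be division.

Modules are finitely generated left modules. We write $K(-)$ for the connective $K$-theory spectrum of a ring or of an exact category, and $\fl(\Lambda)$ for the category of $\Lambda$-modules of finite length. The geometric realization of a simplicial space or spectrum $X_\bullet$ is $|X_\bullet|$. A \emph{$p$-algebra} is a central simple algebra of $p$-power degree.

We use the following theorems of Quillen (\cite{Q}, and \cite{Gr} for the last one).

\begin{itemize}
\item[-] \textbf{Additivity.} Suppose an exact functor between abelian categories has a finite filtration whose steps and graded pieces are exact functors. Then on $K$-groups it induces the sum of the maps induced by the graded pieces.
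\item[-] \textbf{D\'evissage.} If $J$ is a two-sided ideal in the Jacobson radical of $\Lambda$, then $K(\fl(\Lambda/J))\to K(\fl(\Lambda))$ is an equivalence.
\item[-] \textbf{Localization.} A Serre subcategory $\mathcal B$ of an abelian category $\mathcal A$ gives a fibre sequence $K(\mathcal B)\to K(\mathcal A)\to K(\mathcal A/\mathcal B)$, natural for exact functors and surjective on $K_0$.
\item[-] \textbf{Regular rings.} If $\Lambda$ is Noetherian of finite global dimension, then $K(\Lambda)$ is the $K$-theory of all finitely generated modules, and $K(\Lambda)\to K(\Lambda[t])$ is an equivalence.
\item[-] \textbf{Plus construction.} There is a natural map from $B\GL(\Lambda)$ to the identity component of $\Omega^\infty K(\Lambda)$, and it is an isomorphism on integral homology.
\end{itemize}

\subsection{Purely inseparable extensions}

\begin{lemma}[Degree of imperfection]\label{imperfection}
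If $E/F$ is a finitely generated field extension of transcendence degree $\delta$, then $[E^{1/p}:E]=p^{1+\delta}$. Also $[L:F]=q$.
\end{lemma}

\begin{proof}
Frobenius identifies $E^{1/p}/E$ with $E/E^p$. The formula $[E:E^p]=p^{1+\delta}$ is clear for a rational function field $E_0$ over $F$. It passes to a finite extension $E/E_0$ because $[E:E_0]=[E^p:E_0^p]$. The second assertion follows by applying the first $r$ times with $\delta=0$.
\end{proof}

\begin{lemma}[Albert, cf. \cite{GS}, Section 9.1]\label{subfield}
The field $L$ embeds in $A$ over $F$.
\end{lemma}

\begin{proof}
The isomorphism $L\to F$, $x\mapsto x^q$, carries the inclusion $F\subset L$ to the $q$-th power map of $F$. This map induces multiplication by $q$ on $\Br(F)$, so $L$ splits $A$. A splitting field whose degree equals the degree of $A$ embeds in $A$.
\end{proof}

We fix such an embedding. The functor $A\otimes_L-$ is exact, and we write $\iota$ for every map on $K$-theory that it induces.

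\subsection{Modules of finite length}

\begin{lemma}[The comparison over a local ring]\label{local}
Let $R$ be a commutative Noetherian local $F$-algebra with residue field $E$. Consider
\[\iota: K_j(\fl(L\otimes R))\to K_j(\fl(A\otimes R)).\]
\begin{enumerate}
\item[a.] The map $\iota$ becomes bijective after inverting $p$.
\item[b.] If $L$ embeds in $E$ over $F$, then $\iota$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
a. Let $\rho$ be induced by restriction of scalars from $A$ to $L$. The ring $L\otimes L$ is local with residue field $L$, since $L/F$ is purely inseparable. So the $L$-bimodule $A$ has a composition series with $q$ factors, each isomorphic to $L$. Tensoring over the field $L$ is exact, so additivity gives $\rho\iota=q$. On the other hand $A\otimes_LA$ is a module of dimension $q^3$ over $A\otimes A^{\mathrm{op}}\simeq\End_F(A)$. It is therefore isomorphic to $A^{q}$ as a bimodule, and $\iota\rho=q$.

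b. The ring $L\otimes R$ is local with residue field $E$. By d\'evissage we may replace the two categories by those of $E$-vector spaces and of $(A\otimes E)$-modules. The functor becomes $V\mapsto P\otimes_EV$ with $P=A\otimes_LE$. Now $A\otimes E$ is central simple of degree $q$, and $P$ is a module over it of dimension $q$ over $E$. Hence $A\otimes E=\End_E(P)$, and the functor is a Morita equivalence.
\end{proof}

\begin{lemma}[Multiplicities]\label{multiplicity}
Let $R\to R'$ be a finite flat local homomorphism of commutative Noetherian local $F$-algebras. Let $\mathfrak m$ be the maximal ideal of $R$ and let $e$ be the length of the $R'$-module $R'/\mathfrak mR'$. For $B=L$ or $A$, the base change map
\[K_j(\fl(B\otimes R))\to K_j(\fl(B\otimes R'))\]
is $e$ times a homomorphism.
\end{lemma}

\begin{proof}
Let $E\subset E'$ be the residue fields. By d\'evissage it is enough to consider modules $M$ killed by $\mathfrak m$. For these, $M\otimes_RR'=M\otimes_E(R'/\mathfrak mR')$. A composition series of $R'/\mathfrak mR'$ filters this functor with $e$ graded pieces, each isomorphic to $M\mapsto M\otimes_EE'$. Now apply additivity.
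\end{proof}

\begin{lemma}[cf. \cite{GHR}]\label{tame}
Let $E$ be any field, $B$ an $E$-algebra and $H$ a central simple $E$-algebra of degree $m$. Then $K_j(B)\to K_j(B\otimes_EH)$ becomes bijective after inverting $m$.
\end{lemma}

\begin{proof}
We have $H\simeq E^{m^2}$ as a vector space and $H\otimes_EH\simeq H^{m^2}$ as an $H$-bimodule. So both composites of this map with restriction of scalars are multiplication by $m^2$.
\end{proof}

\section{Reductions and strategies}

\subsection{The set-up}

For $n\geq 0$ let
\[O_n=F[t_0,\ldots,t_n]/(t_0+\cdots+t_n-1),\qquad \Delta^n=\Spec O_n.\]
A monotone map $g:[m]\to[n]$ induces $g^*:O_n\to O_m$ by $g^*(t_i)=\sum_{g(k)=i}t_k$, and so $O_\bullet$ is a simplicial ring. The \emph{vertices} of $\Delta^n$ are the $n+1$ rational points at which one coordinate is $1$ and the others are $0$.

Let $S_n\subset O_n$ be the set of functions that are nonzero at every vertex, and put $\Oh_n=S_n^{-1}O_n$. This is a semi-local ring whose maximal ideals are the vertices. The structure maps send vertices to vertices, so $\Oh_\bullet$ is a simplicial ring as well.

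For $B=L$ or $A$, define
\[T_n(B)=\mathrm{fibre}\big(K(B\otimes O_n)\to K(B\otimes\Oh_n)\big),\qquad C_n=\mathrm{cofibre}\big(\iota:T_n(L)\to T_n(A)\big).\]
These are simplicial spectra. More generally, they are functorial for all $F$-algebra maps $O_n\to O_m$ that carry $S_n$ into $S_m$.

The ring $B\otimes O_n$ is a polynomial ring over a simple Artinian ring. So it is Noetherian of finite global dimension, and so is its localization $B\otimes\Oh_n$. By the localization theorem,
\begin{equation}\label{supports}
T_n(B)\simeq K(\M_n(B)),
\end{equation}
where $\M_n(B)$ is the abelian category of $(B\otimes O_n)$-modules killed by an element of $S_n$. By prime avoidance, these are the modules whose support in $\Delta^n$ contains no vertex. The identification (\ref{supports}) is compatible with $\iota$ and with flat endomorphisms of $O_n$ that preserve $S_n$, since these induce exact functors on all modules.

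\subsection{Strategy}

We will establish the following two properties.
\begin{enumerate}
\item[(1)] For $B=L$ and $B=A$, the spectrum $|K(B\otimes\Oh_\bullet)|$ has no homotopy in nonzero degrees, and the natural map from $K(B)$ to it is bijective on $\pi_0$.
\item[(2)] The spectrum $|C_\bullet|$ is contractible.
\end{enumerate}

\begin{proposition}\label{strategy}
Assume (1) and (2). Then $\iota:K_j(L)\to K_j(A)$ is bijective for $j\geq 1$. If $A$ is a division algebra, then $\iota:K(L)\to K(A)$ is an equivalence.
\end{proposition}

\begin{proof}
The map $K(B)\to K(B\otimes O_n)$ is an equivalence for each $n$, so $K(B)\simeq|K(B\otimes O_\bullet)|$. Realization preserves fibre sequences of spectra. We thus obtain a fibre sequence
\[|T_\bullet(B)|\to K(B)\to|K(B\otimes\Oh_\bullet)|,\]
compatible with $\iota$. By (1), the first map is bijective on $\pi_j$ for $j\geq 1$. By (2), the map $|T_\bullet(L)|\to|T_\bullet(A)|$ is an equivalence. This proves the first assertion. If $A$ is division, then $K_0(L)$ and $K_0(A)$ are infinite cyclic on the classes of $L$ and $A$, so $\iota$ is bijective on $K_0$ too.
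\end{proof}

\section{At the vertices}\label{vertices}

Throughout this section $B=L$ or $A$.

\begin{lemma}[Contractibility of $\GL_N$]\label{GL}
For every $N$, the simplicial group $\GL_N(B\otimes\Oh_\bullet)$ is contractible.
\end{lemma}

\begin{proof}
The two faces of $t_1\in\Oh_1$ are $0$ and $1$, so the ring $\pi_0(\Oh_\bullet)$ is zero. All homotopy groups of $\Oh_\bullet$ are modules over this ring, so they vanish. The simplicial abelian group $M_N(B\otimes\Oh_\bullet)$ of all matrices is a direct sum of copies of $\Oh_\bullet$. It is therefore a contractible Kan complex.

Let $n\geq 1$ and take a map from the boundary of the standard $n$-simplex to $\GL_N(B\otimes\Oh_\bullet)$. By what we have just seen, it has a filler $g\in M_N(B\otimes\Oh_n)$. Every vertex of $\Delta^n$ lies on a proper face, so $g$ is invertible at every vertex. The determinant over $\Oh_n$ of left multiplication by $g$ thus lies in no maximal ideal of $\Oh_n$, and $g$ is invertible. Hence every such boundary has a filler in $\GL_N(B\otimes\Oh_\bullet)$.
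\end{proof}

\begin{proposition}\label{prop1}
Property (1) holds.
\end{proposition}

\begin{proof}
The map $K_0(B)=K_0(B\otimes O_n)\to K_0(B\otimes\Oh_n)$ is surjective by localization. It is injective by evaluation at a vertex. So $K_0(B\otimes\Oh_\bullet)$ is the constant simplicial group $K_0(B)$. It remains to show that the realization of the connected covers $\tau_{\geq 1}K(B\otimes\Oh_\bullet)$ is contractible.

On connective spectra $\Omega^\infty$ commutes with realization. The zeroth space of the spectrum in question is therefore
\[Y=|\Omega^\infty\tau_{\geq 1}K(B\otimes\Oh_\bullet)|.\]
The map $|B\GL(B\otimes\Oh_\bullet)|\to Y$ is a homology isomorphism, since it is one in each simplicial degree. Its source is the classifying space of the simplicial group $\bigcup_N\GL_N(B\otimes\Oh_\bullet)$, which is contractible by Lemma \ref{GL}. So $Y$ is a connected infinite loop space with the homology of a point. Its fundamental group is abelian and hence trivial, and $Y$ is contractible by the Hurewicz theorem.
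\end{proof}

\section{The Frobenius homotopy}\label{frobenius}

Let $\varphi:O_n\to O_n$ be the $F$-algebra map with $\varphi(t_i)=t_i^p$. It is well defined because $\sum t_i^p=(\sum t_i)^p=1$. It fixes the vertices, so it preserves $S_n$ and acts on $T_n(B)$ and on $C_n$.

\begin{proposition}\label{homotopy}
For every $j$, the maps $\varphi$ form an endomorphism of the simplicial abelian group $\pi_jC_\bullet$, and this endomorphism is simplicially homotopic to the identity.
\end{proposition}

\begin{proof}
For a monotone map $\alpha:[n]\to[1]$, put $s_\alpha=\sum_{\alpha(k)=1}t_k\in O_n$ and
\[h_\alpha(t_i)=(1-s_\alpha)\,t_i+s_\alpha\,t_i^p\qquad(0\leq i\leq n).\]
These elements have sum $1$, so they define an $F$-algebra endomorphism $h_\alpha$ of $O_n$. At a vertex we have $t_i^p=t_i$. Thus $h_\alpha$ fixes the vertices and preserves $S_n$.

Let $g:[m]\to[n]$ be monotone. Then $g^*(s_\alpha)=s_{\alpha g}$. Since the $p$-th power map is additive,
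\[g^*h_\alpha(t_i)=(1-s_{\alpha g})\sum_{g(k)=i}t_k+s_{\alpha g}\sum_{g(k)=i}t_k^p=h_{\alpha g}\,g^*(t_i).\]
The identities $g^*h_\alpha=h_{\alpha g}g^*$ say exactly that the $h_\alpha$ form a simplicial homotopy. For the constant map $\alpha=0$ we have $s_\alpha=0$ and $h_\alpha=\mathrm{id}$. For the constant map $\alpha=1$ we have $s_\alpha=1$ and $h_\alpha=\varphi$. Finally, $\pi_jC_n$ is functorial for $F$-algebra maps that preserve the sets $S_n$, so the same identities hold on $\pi_jC_\bullet$.
\end{proof}

\section{Away from the vertices}\label{points}

Fix $n$ and use the coordinates $t_1,\ldots,t_n$ on $\Delta^n$. For $m\geq 0$ put
\[R_m=F[t_1^{1/p^m},\ldots,t_n^{1/p^m}].\]
The isomorphisms $O_n\to R_m$, $t_i\mapsto t_i^{1/p^m}$, identify the direct system
\[O_n\xrightarrow{\varphi}O_n\xrightarrow{\varphi}\cdots\]
with $R_0\subset R_1\subset\cdots$. Each $R_{m+1}$ is free of rank $p^n$ over $R_m$. Each map $\Spec R_{m+1}\to\Spec R_m$ is a homeomorphism that matches the vertices. We identify all these spaces with $\Delta^n$.

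\subsection{At a single point}

For $x\in\Delta^n$, let $R_{m,x}$ be the local ring of $R_m$ at $x$ and let $E_m$ be its residue field. Let $e_m$ be the multiplicity of $R_{m,x}\to R_{m+1,x}$ in the sense of Lemma \ref{multiplicity}. As $R_{m+1,x}$ is free of rank $p^n$ over $R_{m,x}$,
\begin{equation}\label{ef}
e_m\,[E_{m+1}:E_m]=p^n.
\end{equation}
In particular $e_m$ is a power of $p$.

\begin{lemma}[The dichotomy]\label{dichotomy}
Let $x$ have codimension $c\geq 1$. Then $L$ embeds in $E_m$ over $F$ for all large $m$, or $p$ divides $e_m$ for all large $m$.
\end{lemma}

\begin{proof}
The field $E_{m+1}$ is generated over $E_m$ by $p$-th roots, so $E_{m+1}\subseteq E_m^{1/p}$. The transcendence degree of $E_m/F$ is $n-c$. By Lemma \ref{imperfection},
\[[E_m^{1/p}:E_m]=p^{1+n-c}\leq p^n.\]
So by (\ref{ef}), $e_m=1$ forces $E_{m+1}=E_m^{1/p}$. If this happens for at least $r$ values of $m$, then $E_m$ contains $F^{1/p^r}=L$ for all large $m$. If not, then $e_m>1$ for all large $m$.
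\end{proof}

\begin{proposition}\label{point}
Let $x$ have codimension at least $1$. Then for every $j$, the map
\[\iota:\colim_mK_j(\fl(L\otimes R_{m,x}))\to\colim_mK_j(\fl(A\otimes R_{m,x}))\]
is bijective.
\end{proposition}

\begin{proof}
In the first case of Lemma \ref{dichotomy}, the map is bijective at every large level $m$ by Lemma \ref{local}(b).

In the second case, Lemma \ref{multiplicity} shows that in both direct systems all but finitely many transition maps are $p$ times a homomorphism. Every element thus becomes divisible by $p$ at a later level, and every element killed by $p$ becomes zero. So multiplication by $p$ is bijective on both colimits. They are unchanged by inverting $p$, and Lemma \ref{local}(a) applies.
\end{proof}

\subsection{Assembling the points}

\begin{proposition}\label{nilpotent}
Every element of $\pi_jC_n$ is killed by some power of $\varphi$.
\end{proposition}

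\begin{proof}
Let $\Sigma\subset\Delta^n$ be the set of points whose closure contains no vertex. It is stable under specialization and does not contain the generic point. For $B=L$ or $A$, let $\M^c_m(B)$ be the category of $(B\otimes R_m)$-modules whose support lies in $\Sigma$ and has codimension at least $c$. Thus $\M^1_m(B)\simeq\M_n(B)$ and $\M^{n+1}_m(B)=0$.

Localization at the points of codimension $c$ gives an equivalence of categories
\[\M^c_m(B)/\M^{c+1}_m(B)\simeq\bigoplus_{x\in\Sigma,\ \mathrm{codim}\,x=c}\fl(B\otimes R_{m,x}),\]
exactly as in the construction of the coniveau spectral sequence (\cite{Q}, Section 7.5). The functors $A\otimes_L-$ and $-\otimes_{R_m}R_{m+1}$ are exact and preserve supports. They therefore induce maps between the long exact localization sequences.

Pass to the colimit over $m$, which preserves exactness and direct sums. By Proposition \ref{point}, the five lemma and descending induction on $c$, the map
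\[\iota:\colim_mK_j(\M^c_m(L))\to\colim_mK_j(\M^c_m(A))\]
is bijective for all $j$ and all $c\geq 1$. For $c=1$ this says, by (\ref{supports}), that
\[\colim_\varphi\pi_jT_n(L)\to\colim_\varphi\pi_jT_n(A)\]
is bijective for all $j$. The long exact sequence of the cofibre now gives $\colim_\varphi\pi_jC_n=0$.
\end{proof}

\begin{proposition}\label{prop2}
Property (2) holds.
\end{proposition}

\begin{proof}
Let $z\in\pi_jC_n$ be a cycle in the chain complex of the simplicial abelian group $\pi_jC_\bullet$. By Proposition \ref{homotopy}, $z$ is homologous to $\varphi^m(z)$ for every $m$. By Proposition \ref{nilpotent}, $\varphi^m(z)=0$ for large $m$. So this complex is acyclic for every $j$. The spectra $C_n$ are connective, so the spectral sequence $H_n(\pi_jC_\bullet)\Rightarrow\pi_{n+j}|C_\bullet|$ converges. Hence $|C_\bullet|$ is contractible.
\end{proof}

The conclusion of Proposition \ref{strategy} is now proved for every central simple $F$-algebra $A$ of degree $q$.

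\section{The reduced norm}

\subsection{Algebras of $p$-power degree}

Write $\N_{B/F}:K(B)\to K(F)$ for the map induced by restriction of scalars. If a field $E\supset F$ splits $A$, let $\mu_E:K(A)\to K(E)$ be extension of scalars followed by the Morita equivalence.

\begin{lemma}\label{splitting}
For every splitting field $E$ of $A$ we have $\mu_E\circ\iota=\res_{E/F}\circ\N_{L/F}$ on $K_j(L)$.
\end{lemma}

\begin{proof}
Let $P$ be a simple right $(A\otimes E)$-module. The two maps are induced by the functors $P\otimes_L-$ and $(E\otimes L)\otimes_L-$. Both $P$ and $E\otimes L$ are modules over the local ring $E\otimes L$, and both have dimension $q$ over $E$. So they have the same composition factors, and the lemma follows from additivity.
\end{proof}

Let $D/F$ be a central division algebra of degree $q$. As $\iota:K(L)\to K(D)$ is an equivalence, we may define a map of spectra
\[\Nrd=\N_{L/F}\circ\iota^{-1}:K(D)\to K(F).\]

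\begin{proposition}\label{nrd}
The map $\Nrd$ has the following properties.
\begin{enumerate}
\item It is bijective on $K_j$ for every $j\geq 1$.
\item On $K$-groups, $\res_{E/F}\circ\Nrd=\mu_E$ for every splitting field $E$ of $D$.
\item On $K$-groups, $q\cdot\Nrd=\N_{D/F}$.
\item On $K_1$ and $K_2$ it is the usual reduced norm.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $A=\End_F(L)$ and $E=F$ in Lemma \ref{splitting}. Then $\mu_F$ is an equivalence, and $\iota$ is bijective on $K_j$ for $j\geq 1$ by Proposition \ref{strategy}. So $\N_{L/F}$ is bijective on $K_j$ for $j\geq 1$, which gives (1).

Property (2) is Lemma \ref{splitting} for $A=D$. Property (3) holds because $D$ is free of rank $q$ as a right $L$-module, so that $\N_{D/F}\circ\iota=q\cdot\N_{L/F}$.

The usual reduced norms on $K_1$ and $K_2$ also satisfy (2) (\cite{Su87}). Let $E$ be the function field of the Severi--Brauer variety of $D$. Then $F$ is algebraically closed in $E$, so $\res_{E/F}$ is injective on $K_1$ and, by a theorem of Suslin (\cite{Su87}), on $K_2$. This proves (4).
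\end{proof}

\begin{remark}
The hypothesis on $F$ is necessary for the equivalence $K(L)\simeq K(D)$. Suppose $[F:F^p]>p$, and let $L'$ be a purely inseparable maximal subfield of a division algebra $D$ of degree $q$. The reduced norms of elements of $L'$ lie in $L'^{\,q}$, which is an infinite proper subfield of $F$. Suppose all reduced norms lay in this subfield. Interpolating $\lambda\mapsto\Nrd(\lambda+y)$ at points $\lambda\in L'^{\,q}$ would give $\Trd(y)\in L'^{\,q}$ for every $y\in D$, whereas $\Trd$ is onto $F$. So $K_1(L')\to K_1(D)$ is not surjective.
\end{remark}

\subsection{Arbitrary index and orders}

We use the theorem of Geisser and Levine (\cite{GL}): for any field $E$ of characteristic $p$, the group $K_j(E)$ has no $p$-torsion and $K_j(E)/p$ embeds in $\Omega^j_E$. Thus $K_j(E)$ is uniquely $p$-divisible whenever $[E:E^p]<p^j$.

\begin{proposition}\label{divisible}
Let $D/F$ be a central division algebra of any degree, and let $m$ be the part of the degree prime to $p$.
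\begin{enumerate}
\item $K_j(D)[1/m]\simeq K_j(F)[1/m]$ for $j\geq 1$, and $K_j(D)$ is uniquely $p$-divisible for $j\geq 2$.
\item $\SK_2(D)$ embeds in $\SK_2(D\otimes F^{\mathrm{perf}})$, where $F^{\mathrm{perf}}$ is the perfect closure of $F$. It is trivial if $m$ is square-free.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=D_p\otimes H$, where $D_p$ has $p$-power degree and $H$ has degree $m$. Lemma \ref{tame} and Proposition \ref{nrd} give
\[K_j(D)[1/m]\simeq K_j(D_p)[1/m]\simeq K_j(F)[1/m].\]
The kernel and cokernel of multiplication by $p$ are unchanged by inverting $m$. So (1) follows from the theorem of Geisser and Levine.

An element of $K_2(D)$ that dies over $F^{\mathrm{perf}}$ dies over a finite extension of $p$-power degree. By transfer it is killed by a power of $p$, and so it is zero by (1). The reduced norm commutes with field extensions, which gives the embedding in (2). The algebra $D\otimes F^{\mathrm{perf}}$ has index $m$. Its $\SK_2$ vanishes when $m$ is square-free, by the theorem of Kahn and Levine quoted in the introduction (\cite{KL}).
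\end{proof}

\begin{proposition}[Orders]
Let $R$ be the coordinate ring of a smooth connected affine curve over a perfect field of characteristic $p$, and let $F$ be its fraction field. Let $\Lambda$ be a hereditary $R$-order in a central division $F$-algebra $D$.
\begin{enumerate}
\item $K_j(\Lambda)$ is uniquely $p$-divisible for $j\geq 2$.
\item If $\Lambda$ is an Azumaya algebra and $D$ has degree $q$, then $K(\Lambda)\simeq K(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Localization and d\'evissage give an exact sequence
\[K_{j+1}(D)\to\bigoplus_iK_j(H_i)\to K_j(\Lambda)\to K_j(D)\to\bigoplus_iK_{j-1}(H_i),\]
where the $H_i$ are the opposites of the endomorphism rings of the simple torsion modules. These are division algebras of finite dimension over perfect centres, so their degrees are prime to $p$. By Lemma \ref{tame}, their $K$-groups of positive degree are uniquely $p$-divisible. Now (1) follows from Proposition \ref{divisible} and the five lemma.

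For (2), let $R'=R^{1/q}$. This is a Dedekind domain, finite over $R$, with fraction field $L$. As $\Br(R')$ embeds in $\Br(L)$, we have $\Lambda\otimes_RR'=\End_{R'}(P)$ for a projective $R'$-module $P$ of rank $q$. The exact functor $P\otimes_{R'}-$ maps the localization sequence of $R'$ to that of $\Lambda$.

At the generic point, $P\otimes_{R'}L$ is the simple $(D\otimes L)$-module, so the functor is $D\otimes_L-$. It induces an equivalence by Proposition \ref{strategy}. At a closed point the residue fields of $R$ and $R'$ coincide, since they are perfect. The functor there is a Morita equivalence, as in Lemma \ref{local}(b). Hence $K(R')\simeq K(\Lambda)$, and Frobenius gives a ring isomorphism $R'\simeq R$.
\end{proof}

Propositions \ref{strategy}, \ref{prop1}, \ref{prop2}, \ref{nrd} and \ref{divisible} together give the main result.

\begin{theorem}\label{main}
Let $F$ be a field of characteristic $p$ with $[F:F^p]=p$, for instance a global field of characteristic $p$. Let $D/F$ be a central division algebra of degree $qm$, where $q$ is a power of $p$ and $m$ is prime to $p$.
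\begin{enumerate}
\item If $m=1$, the inclusion $F^{1/q}\subset D$ induces an equivalence $K(F^{1/q})\simeq K(D)$, and the reduced norm $K_j(D)\to K_j(F)$ is an isomorphism for every $j\geq 1$.
\item In general, $K_j(D)$ is uniquely $p$-divisible for $j\geq 2$. In particular $\SK_2(D)$ has no $p$-torsion.
\item If $m$ is square-free, then $\SK_2(D)$ is trivial.
\end{enumerate}
\end{theorem}

\end{document}
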